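\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}\def\E{\mathbb E}\def\P{\mathbb P}
\def\X{\mathbf X}\def\1{\mathbf 1}\def\x{\mathbf x}\def\y{\mathbf y}
\def\cX{\mathcal X}\def\cE{\mathcal E}\def\cL{\mathcal L}\def\cU{\mathcal U}
\def\cG{\mathcal G}\def\cK{\mathcal K}\def\A{\mathfrak A}
\def\bK{\mathbf K}\def\bH{\mathbf H}
\DeclareMathOperator{\Var}{Var}\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\KL}{KL}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A decoupling inequality and strong mixing\\ for determinantal point processes}
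\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every determinantal point process with a Hermitian kernel satisfies
$\E\prod_j F_j\le\prod_j(\E F_j^2)^{1/2}$ for any number of arbitrary non-negative functions $F_j$ of disjoint regions. No decay, stationarity or monotonicity is assumed, and the exponent $2$ is optimal. The variance bound and the exponential inequalities for sums of independent variables therefore hold, up to a factor $2$, for sums of statistics of disjoint regions. We also prove that a stationary determinantal process on $\R^d$ is $\alpha$-mixing and $\rho$-mixing, uniformly over sets of any size and shape, if its spectral density is bounded away from one or is uniformly continuous. This property fails for every translation invariant projection kernel. As an application, we obtain finite-sample bounds for minimum contrast estimators based on any local summary statistic.
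\end{abstract}

\section{Introduction}

Since their introduction by Macchi \cite{Macchi}, determinantal point processes (DPPs) have appeared in random matrix theory, in the study of spanning trees and in many other parts of probability, see \cite{Soshnikov,Lyons03,ST1}. Following \cite{LMR}, they have also become a standard model for regular point patterns. In that setting one observes a single realization, and inference rests on a proof that different parts of it behave almost like independent samples.

For spatial point processes this is usually expressed by Rosenblatt's $\alpha$-mixing condition, as in \cite{GS,WG}. In their study of minimum contrast estimation for DPPs, Biscio and Lavancier \cite{BL} had to do without it, and relied on Brillinger mixing \cite{BLmix}, see also \cite{Heinrich}. That property concerns cumulants, and is suited to polynomial statistics such as Ripley's function. Poinas, Delyon and Lavancier \cite{PDL} then used negative association to bound the $\alpha$-mixing coefficient of two sets. Their bound grows with the volume of the sets, and gives no information on the coefficient taken over sets of unrestricted size. For deviation probabilities, the general tool is the inequality of Pemantle and Peres \cite{PP}. It applies to Lipschitz functionals and involves the Lipschitz constant and the mean number of points, rather than the variances of the terms being summed.

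Our main result compares a DPP with independent variables directly. If $F_1,\dots,F_n\ge0$ depend on the restrictions of the process to disjoint sets, then
\begin{equation}\label{main}
 \E\prod_{j=1}^nF_j\ \le\ \prod_{j=1}^n\big(\E F_j^2\big)^{1/2}.
\end{equation}
H\"older's inequality gives this with the exponent $n$ in place of $2$. The content of \eqref{main} is that the exponent depends neither on $n$, nor on the sets, nor on the kernel. It holds for instance for the sine process, the Ginibre process, the eigenvalues of a GUE matrix and the uniform spanning tree of any finite graph. Our second result concerns $\alpha$-mixing without any restriction on the sets, and the stronger $\rho^*$-mixing property. We show that both hold for every stationary DPP whose spectral density stays away from the existence bound, however slowly the kernel decays. We also decide the question on the boundary of the parameter space for the usual parametric families.

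Inequalities of the form \eqref{main} are called Brascamp--Lieb or decoupling inequalities. Carlen, Lieb and Loss proved them with exponent $2$ for the coordinates of a uniform point on a sphere and of a uniform permutation \cite{CLL1,CLL2}. We borrow their idea of interpolating along a heat flow, see also \cite{BCLM}. For stationary Gaussian sequences, the exponent in \cite{KLS} is a sum of absolute correlations. For a discrete DPP and sets reduced to single sites, \eqref{main} follows from negative association \cite{Lyons03} and the Cauchy--Schwarz inequality, because a function of one site is monotone. A related single-site entropy inequality with a factor $2$ is in \cite{AOV}. This argument is not available for larger sets. We run the flow in the algebra of fermionic creation and annihilation operators, where it respects locality. Brascamp--Lieb inequalities in that algebra were obtained in \cite{CL} for the trace, which corresponds to independent sites.

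Section~\ref{sec:dpp} recalls the definitions and the known mixing bounds. The results are stated in Section~\ref{sec:results} and proved in Section~\ref{sec:proofs}. The appendix contains a general inequality for block matrices and a discretization lemma.

\section{DPPs and mixing coefficients}\label{sec:dpp}

\subsection{DPPs}

Let $\cX$ be a locally compact second countable Hausdorff space with a Radon measure. All subsets are Borel, and bounded means relatively compact. For a point process $\X$ on $\cX$, let $\X(B)$ be its number of points in $B$, and let $\cE(A)$ be the $\sigma$-field generated by the $\X(B)$, $B\subset A$. We identify a bounded function with the operator of multiplication by it. Inner products are linear in the second variable.

\medskip
\noindent{\bf Condition $\cK$.} $K$ is a self-adjoint operator on $L^2(\cX)$, $0\le K\le I$, and $\1_BK\1_B$ is of trace class for every bounded $B$.
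\medskip

Under $\cK$ there is a point process $\X\sim DPP(K)$, unique in law, with joint intensities $\det[K(x_i,x_j)]$, see \cite{Soshnikov,ST1}. It is characterized by
\begin{equation}\label{laplace}
 \E\,\Phi_u=\det(I+S_u),\qquad\text{where}\quad \Phi_u=\prod_{x\in\X}(1+u(x)),\quad S_u=K^{1/2}uK^{1/2},
\end{equation}
for all bounded $u$ with bounded support. We refer to \cite{Simon} for Fredholm determinants. Throughout, we write
\[ H=I-K. \]
Let $\cU(A)$ be the set of functions with bounded support that vanish outside $A$ and take values in $[-c,0]$ for some $c<1$. The variables $\Phi_u$, $u\in\cU(A)$, are bounded, include the constant $1$, are stable under products and generate $\cE(A)$. By the monotone class theorem, their linear span is dense in $L^2(\cE(A))$.

As in \cite{BL}, a \emph{stationary DPP} is a DPP on $\R^d$ for which $K$ is the convolution with a real, even, continuous function $C\in L^2(\R^d)$, with $C(0)>0$, whose Fourier transform $f$ satisfies $0\le f\le1$. We call $f$ the spectral density. The intensity is $C(0)=\int f$, we have $\|K\|=\|f\|_\infty$, and $K$ is a projection if and only if $f$ is an indicator function.

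\subsection{Mixing coefficients}

For two sets $A$ and $B$, define
\begin{align*}
 \alpha(A,B)&=\sup\{|\P(U\cap V)-\P(U)\P(V)|:\ U\in\cE(A),\ V\in\cE(B)\},\\
 \rho(A,B)&=\sup\{|\mathrm{Corr}(F,G)|:\ F\in L^2(\cE(A)),\ G\in L^2(\cE(B))\}.
\end{align*}
On $\R^d$, let $\alpha^*(r)$ and $\rho^*(r)$ be their suprema over all pairs with $\dist(A,B)\ge r$. The two sets may be unbounded and interlaced. In spatial statistics $\alpha^*$ is often written $\alpha_{\infty,\infty}$. We always have $4\alpha^*(r)\le\rho^*(r)\le1$, and $\X$ is called $\rho^*$-mixing if $\rho^*(r)\to0$ as $r\to\infty$. This condition yields a central limit theorem under second moments only, with no assumption on the rate \cite{Bradley92}.

The bound of \cite{PDL} mentioned in the introduction reads, for disjoint sets,
\begin{equation}\label{pdl}
 \alpha(A,B)\le\int_A\int_B|K(x,y)|^2\,dx\,dy .
\end{equation}
Correlation bounds for multiplicative functionals are given in \cite{Bufetov}. On $\Z$, the past and the future are known to be $\psi$-mixing when the spectral density has Sobolev regularity $1/2$ and is bounded away from both $0$ and $1$ \cite{ST2,FLQ}. On $\R^d$ the spectral density is integrable, so it is never bounded away from $0$.

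\section{Decoupling and mixing properties of DPPs}\label{sec:results}

\subsection{The decoupling inequality}

The following theorem is proved in Section~\ref{sec:proofmain}.

\begin{theorem}\label{thm:main}
Let $K$ satisfy $\cK$ and let $\X\sim DPP(K)$. Let $A_1,\dots,A_n$ be disjoint sets and, for each $j$, let $F_j\ge0$ be $\cE(A_j)$-measurable. Then
\[ \E\prod_{j=1}^nF_j\le\prod_{j=1}^n\big(\E F_j^2\big)^{1/2}. \]
\end{theorem}

In particular $\P(\bigcap_jU_j)\le\prod_j\P(U_j)^{1/2}$ for arbitrary events $U_j\in\cE(A_j)$. The exponent cannot be lowered. Indeed, a single uniform point of $\{1,2\}$ is a DPP, and the events $\{1\in\X\}$ and $\{2\notin\X\}$ give equality.

Local statistics usually depend on overlapping sets. We say that $A_1,\dots,A_n$ are \emph{$m$-colourable} if they can be split into $m$ classes, each made of disjoint sets.

\begin{corollary}\label{cor}
Let $K$ satisfy $\cK$, let $\X\sim DPP(K)$ and let $A_1,\dots,A_n$ be $m$-colourable. Let $Y_j\in L^2(\cE(A_j))$ be centred, and put $S=\sum_jY_j$ and $V=\sum_j\Var Y_j$.
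\begin{enumerate}[label=(\roman*)]
\item For all $\lambda\in\R$, $\ \log\E e^{\lambda S}\le\frac1{2m}\sum_j\log\E e^{2m\lambda Y_j}$.
\item $\Var S\le 2mV$.
\item If $Y_j\le b$ for all $j$, then $\P(S\ge x)\le\exp\big(-\frac{x^2}{4m(V+bx/3)}\big)$ for all $x>0$.
\item If $\pi$ is the law of $\X$ and $\nu$ is the law of any point process on $\cX$, the relative entropies of their restrictions to the $\cE(A_j)$ satisfy $\sum_j\KL(\nu_{A_j}|\pi_{A_j})\le2m\KL(\nu|\pi)$.
\end{enumerate}
\end{corollary}

\subsection{Strong mixing}

The two results of this section are proved in Sections~\ref{sec:proofprop} and~\ref{sec:proofmix}.

\begin{theorem}\label{thm:mix}
Let $\X$ be a stationary DPP with kernel $C$ and spectral density $f$.
\begin{enumerate}[label=(\roman*)]
\item If $\|f\|_\infty<1$, then $\X$ is $\rho^*$-mixing.
\item If $f$ is uniformly continuous, then $\X$ is $\rho^*$-mixing. If $C$ is integrable, then
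\[ 4\alpha^*(r)\le\rho^*(r)\le2\int_{|x|\ge r}|C(x)|\,dx . \]
\item If $f$ is an indicator function, then $\rho^*(r)=1$ and $\alpha^*(r)=1/4$ for every $r>0$.
\end{enumerate}
\end{theorem}

The Gaussian, Whittle--Mat\'ern and Cauchy models of \cite{LMR} are thus $\rho^*$-mixing for all admissible parameters. So are the Bessel-type models of \cite{BLrep}, with the single exception of the most repulsive one, whose spectral density is the indicator of a ball. By (i), every stationary DPP becomes $\rho^*$-mixing once its points are deleted independently with an arbitrarily small positive probability. The case that we leave open is that of a density with $\|f\|_\infty=1$ which is neither uniformly continuous nor an indicator.

Independent thinning with a location-dependent probability does not increase $\rho(A,B)$, since the thinned patterns in $A$ and $B$ are independent given $\X$. Hence (i) and (ii) extend to the inhomogeneous models obtained in this way.

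Part (ii) comes from a bound that does not require stationarity.

\begin{proposition}\label{prop}
Let $K$ satisfy $\cK$ and let $A,B$ be disjoint. If a bounded operator $T$ commutes with $K$ and $\1_AT\1_B=\1_AK\1_B$, then $\rho(A,B)\le2\|T\|$.
\end{proposition}

Consider for example the Ginibre kernel $K(z,w)=\pi^{-1}e^{z\bar w-|z|^2/2-|w|^2/2}$ on $\C$, and let $T$ have kernel $K(z,w)\1_{\{|z-w|\ge r\}}$. The mean value property of entire functions gives $TK=e^{-r^2}K$, and taking adjoints gives $KT=TK$. Schur's test gives $\|T\|\le2e^{-r^2/2}$. Therefore the Ginibre process satisfies
\[ \rho^*(r)\le4e^{-r^2/2}. \]
Its kernel is a projection but not a convolution, so Theorem~\ref{thm:mix}(iii) does not apply to it.

\subsection{Minimum contrast estimation}

Consider a family of stationary DPPs indexed by $\theta\in\Theta\subset\R^p$, with true value $\theta_0$. For $t\in[r_{\min},r_{\max}]$, let $Y_t(\X)$ be an integrable statistic, jointly measurable in $(t,\X)$, and let $J(t,\theta)=\E_\theta Y_t(\X)$. Let $w$ be a probability density on $[r_{\min},r_{\max}]$ and $\|\cdot\|_w$ the norm of $L^2(w)$. Given any finite non-empty set $D\subset\Z^d$, put
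\[ \widehat J(t)=\frac1{|D|}\sum_{i\in D}Y_t(\X-i), \]
and let $\widehat\theta$ be a measurable minimizer of $\|\widehat J-J(\cdot,\theta)\|_w$ over $\Theta$. We make the following assumptions.
\begin{enumerate}[label=($\mathcal H$\arabic*)]
\item\label{H1} For some integer $l$, each $Y_t$ is $\cE([0,l)^d)$-measurable, and $\Var_{\theta_0}Y_t\le v$ for all $t$.
\item\label{H2} For some $c>0$ and all $\theta\in\Theta$, $\ \|J(\cdot,\theta)-J(\cdot,\theta_0)\|_w\ge c|\theta-\theta_0|$.
\end{enumerate}
The first assumption covers the empty space function and, up to a power of the intensity, Ripley's function and the nearest neighbour distance distribution. The second holds if $\Theta$ is compact and $\theta\mapsto J(\cdot,\theta)\in L^2(w)$ is continuous and injective, with an injective derivative at $\theta_0$.

\begin{theorem}\label{thm:mce}
Under \ref{H1} and \ref{H2},
\[ \E|\widehat\theta-\theta_0|^2\le\frac{8\,l^dv}{c^2|D|}. \]
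If moreover $|Y_t-J(t,\theta_0)|\le b$ for all $t$, then for all $x>0$,
\[ \P(|\widehat\theta-\theta_0|\ge x)\le2\exp\Big(-\frac{c^2|D|\,x^2}{16\,l^d(v+bcx/6)}\Big). \]
\end{theorem}

These bounds hold for windows of any shape, and the kernel enters them only through the constants in the assumptions.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

By Lemma~\ref{lem:discrete} in the appendix, we may assume that $\cX$ is a finite set with the counting measure, so that $K=(K_{xy})$ is a matrix. By adding a set with function $1$, we may assume that the $A_j$ partition $\cX$. By continuity, we may assume that each $F_j$ is a strictly positive function on the subsets of $A_j$.

We use the standard fermionic description of DPPs, see \cite{Lyons03,Lytvynov}. Write $[P,Q]=PQ-QP$ and $\{P,Q\}=PQ+QP$. The exterior algebra of $\C^{\cX}$ has an orthonormal basis indexed by the subsets of $\cX$. The creation and annihilation operators $a_x^*$, $a_x$ act on it and satisfy
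\[ \{a_x,a_y\}=0,\qquad\{a_x,a_y^*\}=\delta_{xy}I . \]
We identify functions of the configuration with diagonal operators. Thus $a_x^*a_x$ is the indicator of $\{x\in\X\}$.

Let $\A_j^+$, respectively $\A_j^-$, be the span of the products of an even, respectively odd, number of the operators $a_x,a_x^*$ with $x\in A_j$. Then $\A_j^+$ is a unital $*$-algebra that contains $F_j$. For $i\ne j$, elements of $\A_i^+$ commute with those of $\A_j^\pm$, while elements of $\A_i^-$ anticommute with those of $\A_j^-$.

For an operator $G$, define
\begin{equation}\label{gen}
 \cL G=\sum_{x,y}H_{xy}\Big(a_x^*Ga_y-\tfrac12\{a_x^*a_y,G\}\Big)+\sum_{x,y}K_{xy}\Big(a_yGa_x^*-\tfrac12\{a_ya_x^*,G\}\Big).
\end{equation}
Since $H$ and $K$ are positive semi-definite, $\cL$ is a sum of maps $G\mapsto V^*GV-\frac12\{V^*V,G\}$. Hence $P_t=e^{t\cL}$ preserves positivity and $P_tI=I$ for $t\ge0$ \cite{Lindblad}. This is the fermionic Ornstein--Uhlenbeck semigroup. Put
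\[ G_j(t)=\big(P_t(F_j^2)\big)^{1/2},\qquad \cG(t)=\prod_{j=1}^nG_j(t). \]
We have $G_j(t)\ge(\min F_j)I$, so $G_j$ is smooth in $t$. By Lemma~\ref{lem:gen}(a) below, $G_j(t)\in\A_j^+$, so the factors of $\cG(t)$ commute.

For $x\in A_j$, define
\[ b_x=G_j^{-1/2}[a_x,G_j]\,G_j^{-1/2}\in\A_j^-,\qquad Z_j=G_j^{-1/2}(\partial_tG_j-\cL G_j)\,G_j^{-1/2}. \]
The equation $\partial_t(G_j^2)=\cL(G_j^2)$ gives $\{G_j,\partial_tG_j-\cL G_j\}=\cL(G_j^2)-\{G_j,\cL G_j\}$. By \eqref{carre} below, this becomes
\begin{equation}\label{lyap}
 G_jZ_j+Z_jG_j=\sum_{x,y\in A_j}\big(H_{xy}\,b_x^*G_jb_y+K_{xy}\,b_yG_jb_x^*\big).
\end{equation}
Further, by \eqref{product} below,
\[ \partial_t\cG-\cL\cG=\cG^{1/2}\Big(\sum_jZ_j+\sum_{i\ne j}\ \sum_{x\in A_i,\,y\in A_j}K_{xy}\,b_x^*b_y\Big)\cG^{1/2}. \]
Lemma~\ref{lem:key} shows that the right-hand side is positive semi-definite. Therefore
$\frac d{ds}P_{t-s}\cG(s)=P_{t-s}(\partial_s\cG-\cL\cG)\ge0$ for $0\le s\le t$. Integrating in $s$, we get the operator inequality
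\[ P_t\Big(\prod_jF_j\Big)\le\prod_j\big(P_t(F_j^2)\big)^{1/2}. \]
The theorem follows by letting $t\to\infty$ and using Lemma~\ref{lem:gen}(b). It remains to prove the two lemmas.

\begin{lemma}\label{lem:gen}
\begin{enumerate}[label=(\alph*)]
\item $\cL$ maps $\A_j^+$ into itself.
\item If $F$ is diagonal, then $P_tF\to(\E F)I$ as $t\to\infty$.
\item Let $G_j\in\A_j^+$ be self-adjoint, and put $u_x=[a_x,G_j]$ for $x\in A_j$. Then
\begin{align}
 \cL(G_j^2)-\{G_j,\cL G_j\}&=\sum_{x,y\in A_j}\big(H_{xy}u_x^*u_y+K_{xy}u_yu_x^*\big),\label{carre}\\
 \cL\Big(\prod_jG_j\Big)&=\sum_j(\cL G_j)\prod_{l\ne j}G_l-\sum_{i\ne j}\ \sum_{x\in A_i,\,y\in A_j}K_{xy}u_x^*u_y\prod_{l\ne i,j}G_l.\label{product}
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
Substituting $H=I-K$ and $a_ya_x^*=\delta_{xy}I-a_x^*a_y$ in \eqref{gen}, we obtain
\begin{equation}\label{gen2}
 \cL G=\frac12\sum_x\big([a_x^*,G]a_x+a_x^*[G,a_x]\big)+\sum_{x,y}K_{xy}\{a_x^*,[a_y,G]\}.
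\end{equation}

(a) Let $G\in\A_j^+$. It commutes with $a_y$ and $a_y^*$ for $y\notin A_j$. For $y\in A_j$, the commutator $[a_y,G]$ lies in $\A_j^-$, so it anticommutes with $a_x^*$ for $x\notin A_j$. Only indices in $A_j$ remain in \eqref{gen2}, and $\cL G\in\A_j^+$.

(b) Let $M=a_{x_1}^*\cdots a_{x_k}^*a_{y_k}\cdots a_{y_1}$ with $k\ge1$. Let $M_i$ be this product without the factor $a_{x_i}^*$, and $M_{ij}$ the product without $a_{x_i}^*$ and $a_{y_j}$. The anticommutation relations give
\[ [a_y,M]=\sum_i(-1)^{i-1}\delta_{yx_i}M_i,\qquad\{a_x^*,M_i\}=\sum_j(-1)^{j-1}\delta_{xy_j}M_{ij}. \]
The first identity yields $\sum_xa_x^*[M,a_x]=-kM$. Applying this to $M^*$ and taking adjoints yields $\sum_x[a_x^*,M]a_x=-kM$. Hence
\[ \frac d{dt}P_tM=-kP_tM+\sum_{i,j}(-1)^{i+j}K_{y_jx_i}P_tM_{ij}. \]
By induction on $k$ and the expansion of a determinant along each of its $k$ rows, $P_tM\to\det[K_{y_jx_i}]\,I$. When the $x_i$ are distinct and $y_i=x_i$, $M$ is the indicator of $\{x_1,\dots,x_k\}\subset\X$, and the limit is its expectation. These indicators and the constants span the diagonal operators.

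(c) For $\cL_VG=V^*GV-\frac12\{V^*V,G\}$ and $G$ self-adjoint, expansion gives $\cL_V(G^2)-\{G,\cL_VG\}=[V,G]^*[V,G]$. Since $[a_x^*,G_j]=-u_x^*$ for $x\in A_j$, this proves \eqref{carre}.

For \eqref{product} we use \eqref{gen2}. A term of the first sum with $x\in A_j$, or of the second sum with $x,y\in A_j$, acts on the factor $G_j$ only. These terms add up to $\sum_j(\cL G_j)\prod_{l\ne j}G_l$. If $x\in A_i$ and $y\in A_j$ with $i\ne j$, then $[a_y,\prod_lG_l]=u_y\prod_{l\ne j}G_l$ and
\[ \{a_x^*,u_yG_i\}=u_y[G_i,a_x^*]=u_yu_x^*=-u_x^*u_y . \]
This gives the remaining terms.
\end{proof}

\begin{lemma}\label{lem:key}
For each $j$, let $G_j\in\A_j^+$ be positive definite, let $b_x\in\A_j^-$ for $x\in A_j$, and let $Z_j$ solve \eqref{lyap}. Then
\[ \sum_jZ_j+\sum_{i\ne j}\ \sum_{x\in A_i,\,y\in A_j}K_{xy}\,b_x^*b_y\ \ge\ 0 . \]
\end{lemma}

\begin{proof}
We first solve \eqref{lyap}. Its solution is unique because $G_j$ is positive definite. Let $\Pi_g\in\A_j^+$ be the spectral projection of $G_j$ for the eigenvalue $g$, and let $R_j\subset(0,\infty)$ be the finite set of ratios of two eigenvalues. For $x\in A_j$ and $r\in R_j$, put
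\[ b_{x,r}=\sum_{g/g'=r}\Pi_gb_x\Pi_{g'}\in\A_j^-. \]
Then $b_x=\sum_rb_{x,r}$ and $G_jb_{x,r}=r\,b_{x,r}G_j$. It follows that
\[ \{G_j,b_{x,r}^*b_{y,r'}\}=\Big(\frac1r+\frac1{r'}\Big)b_{x,r}^*G_jb_{y,r'},\qquad\{G_j,b_{y,r'}b_{x,r}^*\}=(r+r')\,b_{y,r'}G_jb_{x,r}^*, \]
and therefore
\begin{equation}\label{Z}
 Z_j=\sum_{x,y\in A_j}\ \sum_{r,r'\in R_j}\frac{rr'H_{xy}\,b_{x,r}^*b_{y,r'}+K_{xy}\,b_{y,r'}b_{x,r}^*}{r+r'} .
\end{equation}

Next we use anticommutation. Fix a vector $\psi$, let $I_j=A_j\times R_j$, and define two matrices indexed by $\bigcup_jI_j$:
\[ M_{\alpha\beta}=\ip\psi{b_\alpha^*b_\beta\psi},\qquad M'_{\alpha\beta}=\ip\psi{b_\beta b_\alpha^*\psi}. \]
The first is a Gram matrix and the second is the transpose of a Gram matrix, so both are positive semi-definite. Their sum $W=M+M'$ is block diagonal, since $b_\alpha^*$ and $b_\beta$ anticommute when $\alpha$ and $\beta$ lie in different sets $I_j$. Put $N=W^{-1/2}MW^{-1/2}$, with the pseudo-inverse if $W$ is singular. Then
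\[ 0\le N\le I,\qquad M=W^{1/2}NW^{1/2},\qquad M'=W^{1/2}(I-N)W^{1/2}. \]
Denote by $K_{ij}$, $H_{ij}$, $N_{ij}$ the blocks of $K$, $H$, $N$, and by $e$ the canonical basis vectors. Since $W^{1/2}$ is block diagonal, we can define
\[ v_{j,r}=\sum_{y\in A_j}e_y\otimes W^{1/2}e_{(y,r)}\in\C^{A_j}\otimes\C^{I_j},\qquad v_j(s)=\sum_{r\in R_j}e^{-rs}v_{j,r}\quad(s\ge0). \]
For any $A_i\times A_j$ matrix $P$,
\[ \ip{v_{i,r}}{(P\otimes N_{ij})v_{j,r'}}=\sum_{x\in A_i,\,y\in A_j}P_{xy}M_{(x,r),(y,r')}, \]
and the same holds with $I-N$ and $M'$ in place of $N$ and $M$. In particular,
\begin{equation}\label{cross}
 \sum_{i\ne j}\ \sum_{x\in A_i,\,y\in A_j}K_{xy}\ip\psi{b_x^*b_y\psi}=\sum_{i\ne j}\ip{v_i(0)}{(K_{ij}\otimes N_{ij})v_j(0)}.
\end{equation}
Put $p_j=H_{jj}\otimes N_{jj}$ and $q_j=K_{jj}\otimes(I-N_{jj})$. Since $1/(r+r')=\int_0^\infty e^{-rs}e^{-r's}ds$, \eqref{Z} gives
\[ \ip\psi{Z_j\psi}=\int_0^\infty\Big(\ip{v_j'(s)}{p_jv_j'(s)}+\ip{v_j(s)}{q_jv_j(s)}\Big)ds . \]
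The matrices $p_j$ and $q_j$ are positive semi-definite and commute. Expanding $\|p_j^{1/2}v_j'+q_j^{1/2}v_j\|^2\ge0$, we see that the integrand is at least $-\frac d{ds}\ip{v_j}{(p_jq_j)^{1/2}v_j}$. Thus
\begin{equation}\label{diag}
 \ip\psi{Z_j\psi}\ge\Big\langle v_j(0),\big(K_{jj}(I-K_{jj})\otimes N_{jj}(I-N_{jj})\big)^{1/2}v_j(0)\Big\rangle .
\end{equation}
By Lemma~\ref{lem:block} in the appendix, the modulus of \eqref{cross} is at most the sum over $j$ of the right-hand sides of \eqref{diag}. As $\psi$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Proofs of Corollary~\ref{cor} and Theorem~\ref{thm:mce}}

Apply H\"older's inequality across the $m$ classes and Theorem~\ref{thm:main} within each class. For $\cE(A_j)$-measurable $F_j\ge0$, this gives
\begin{equation}\label{colour}
 \E\prod_jF_j\le\prod_j\big(\E F_j^{2m}\big)^{1/(2m)},
\end{equation}
which proves Corollary~\ref{cor}(i). For bounded $Y_j$, (ii) is the second order term of (i) at $\lambda=0$, and the general case follows by approximation in $L^2$. By (i), the Chernoff bound for $S$ is at most the Chernoff bound for independent copies of the $Y_j$, raised to the power $1/(2m)$. The usual proof of Bernstein's inequality bounds the latter by $\exp(-x^2/(2(V+bx/3)))$, whence (iii). Finally, for bounded $\cE(A_j)$-measurable $g_j$, the variational formula for relative entropy and \eqref{colour} give
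\[ \frac1{2m}\sum_j\int g_j\,d\nu\le\KL(\nu|\pi)+\frac1{2m}\sum_j\log\E e^{g_j}. \]
Optimizing over each $g_j$ proves (iv).

We turn to Theorem~\ref{thm:mce}. Let $\Delta=\widehat J-J(\cdot,\theta_0)$. By \ref{H2}, the triangle inequality and the definition of $\widehat\theta$, we have $c|\widehat\theta-\theta_0|\le2\|\Delta\|_w$. The cubes $i+[0,l)^d$ are $l^d$-colourable, according to the class of $i$ modulo $l$. So $\E\Delta(t)^2\le2l^dv/|D|$ by Corollary~\ref{cor}(ii), which gives the first bound. For the second, $y\mapsto\cosh(\lambda\sqrt y)$ is convex, so
\[ \E e^{\lambda\|\Delta\|_w}\le2\,\E\cosh(\lambda\|\Delta\|_w)\le2\sup_t\max_\pm\E e^{\pm\lambda\Delta(t)} . \]
The Chernoff argument used for Corollary~\ref{cor}(iii) then yields
\[ \P(\|\Delta\|_w\ge y)\le2\exp\Big(-\frac{|D|\,y^2}{4l^d(v+by/3)}\Big), \]
and we take $y=cx/2$.

\subsection{Proof of Proposition~\ref{prop}}\label{sec:proofprop}

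By density, to bound $\rho(A,B)$ it is enough to consider finite real combinations
\begin{equation}\label{FG}
 F=\sum_a\lambda_a\Phi_{u_a},\quad u_a\in\cU(A),\qquad G=\sum_b\mu_b\Phi_{v_b},\quad v_b\in\cU(B).
\end{equation}
We fix such representations, and we may then assume that $A$ and $B$ are bounded. For $u\in\cU(A)$, put
\[ \gamma_u=u(I+Ku)^{-1}=\sum_{n\ge0}(-1)^nu(Ku)^n . \]
This operator is bounded and self-adjoint, $\gamma_u=\1_A\gamma_u\1_A$, and
\begin{equation}\label{gamma}
 \gamma_uK^{1/2}=uK^{1/2}(I+S_u)^{-1}
\end{equation}
is Hilbert--Schmidt. On $L^2(\cX)^{\otimes k}$, write $\bK=K^{\otimes k}$ and $\bH=H^{\otimes k}$, and let $\Lambda^k\gamma$ be $\gamma^{\otimes k}$ composed with the projection onto antisymmetric tensors. Define
\[ \Gamma_k^F=\sum_a\lambda_a\,\E(\Phi_{u_a})\,\Lambda^k\gamma_{u_a},\qquad\Psi_k^F=\bH^{1/2}\Gamma_k^F\bK^{1/2},\qquad c_k=\tr\big((\Psi_k^F)^*\Psi_k^G\big), \]
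and let $\sigma_k^F$ be the Hilbert--Schmidt norm of $\Psi_k^F$. The proposition follows from the next two lemmas and the Cauchy--Schwarz inequality. The first one is a form of the Wick expansion of a quasi-free state.

\begin{lemma}\label{lem:chaos}
We have $\Cov(F,G)=\sum_{k\ge1}c_k$ and $\Var F=\sum_{k\ge1}(\sigma_k^F)^2$.
\end{lemma}

\begin{proof}
Let $u,v\in\cU(\cX)$. Then $\Phi_u\Phi_v=\Phi_{u+v+uv}$ and
\[ I+S_{u+v+uv}=(I+S_u)(I+S_v)+K^{1/2}uHvK^{1/2}. \]
By \eqref{laplace} and \eqref{gamma}, $\E\Phi_u\Phi_v=\E\Phi_u\,\E\Phi_v\,\det(I+K^{1/2}\gamma_uH\gamma_vK^{1/2})$. Both claims follow from the expansion $\det(I+M)=1+\sum_{k\ge1}\tr\Lambda^kM$ and bilinearity.
\end{proof}

\begin{lemma}\label{lem:degree}
Let $A,B$ be disjoint and $k\ge1$. For $T$ as in Proposition~\ref{prop}, $|c_k|\le2\|T\|\sigma_k^F\sigma_k^G$. If $\kappa=\|K\|<1$, then also $|c_k|\le\kappa^k\sigma_k^F\sigma_k^G$.
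\end{lemma}

\begin{proof}
For $M=M_1\otimes\dots\otimes M_k$ and $N=N_1\otimes\dots\otimes N_k$, put
\[ \beta(M,N)=\tr\Big(\Gamma_k^F\,\bigotimes_i(\1_AM_i\1_B)\ \Gamma_k^G\,\bigotimes_i(\1_BN_i\1_A)\Big). \]
Since $K^{1/2}\1_A$ and $K^{1/2}\1_B$ are Hilbert--Schmidt, so are all the blocks $\1_AM_i\1_B$ and $\1_BN_i\1_A$ used below, and the traces exist. By cyclicity of the trace, $c_k=\beta(\bH,\bK)$. Likewise, for the bounded operators $S$ used below,
\[ \beta(\bH^{1/2}S\bH^{1/2},\bK)=\tr\big((\Psi_k^F)^*S\Psi_k^G\big),\qquad\beta(\bK^{1/2}S\bK^{1/2},\bH)=\tr\big(\Psi_k^FS(\Psi_k^G)^*\big), \]
and each of these has modulus at most $\|S\|\sigma_k^F\sigma_k^G$.

Now $\beta$ only involves the blocks between $A$ and $B$. In any factor of $M$ or $N$ we may therefore exchange $H$ and $-K$, and in any factor of $M$ we may replace $K$ by $T=TH+TK$. This gives
\[ c_k=-\beta(T\otimes H^{\otimes(k-1)},\bK)=-\beta(TH\otimes H^{\otimes(k-1)},\bK)+\beta(TK\otimes K^{\otimes(k-1)},\bH). \]
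As $T$ commutes with $K^{1/2}$ and $H^{1/2}$, the last two terms have the above form with $S=T\otimes I^{\otimes(k-1)}$. This proves the first bound.

For the second, write $c_k=\beta((\kappa I-K)^{\otimes k},\bK)$ and take $S=((\kappa I-K)H^{-1})^{\otimes k}$. Its norm is at most $\kappa^k$, because $0\le(\kappa-t)/(1-t)\le\kappa$ for $t\in[0,\kappa]$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mix}}\label{sec:proofmix}

\paragraph{Proof of (ii).} Let $\dist(A,B)\ge r$. If $C$ is integrable, apply Proposition~\ref{prop} to the convolution with $C(x)\1_{\{|x|\ge r\}}$. If $f$ is uniformly continuous, take a smooth even function $\chi$ supported in the open unit ball with $\chi(0)=1$. Let $T$ be $K$ minus the convolution with $C\chi(\cdot/r)$. It is the Fourier multiplier with symbol $f-f*(r^d\widehat\chi(r\,\cdot))$, which tends to $0$ uniformly as $r\to\infty$. Proposition~\ref{prop} applies again.

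\paragraph{Proof of (iii).} Here $\int C^2=\int f^2=C(0)$, so for bounded $B$,
\[ \Var\X(B)=C(0)|B|-\int_B\int_BC(x-y)^2dx\,dy=\int C(z)^2\,|B\setminus(B+z)|\,dz . \]
Let $V(l)$ be this variance for a cube of side $l$. Then
\begin{equation}\label{V}
 V(l)=o(l^d),\qquad V(l)\ge l^{d-1}\int C(z)^2\min(|z_1|,l)\,dz .
\end{equation}
Suppose that $\varrho=\rho^*(r)<1$, and put $c=(1+\varrho)/(1-\varrho)$. In a cube of side $n(l+r)$, place $n^d$ cubes of side $l$ at mutual distance at least $r$, and let $U_j$ be their counts. For any signs $\varepsilon_j$, grouping the cubes by sign gives $\Var\sum\varepsilon_jU_j\le c\Var\sum U_j$. Averaging over the signs, as in \cite{Bradley92}, we get
\[ n^dV(l)\le c\Var\sum_jU_j\le2c\,V(n(l+r))+2c\,C(0)\,n^d\big((l+r)^d-l^d\big). \]
Dividing by $n^d$ and letting $n\to\infty$ yields $V(l)=O(l^{d-1})$. So $\int|z_1|C(z)^2dz<\infty$ by \eqref{V}. By dominated convergence, as $t\to0$,
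\[ \delta(t):=\int|f(\xi+te_1)-f(\xi)|^2d\xi=4\int\sin^2(\pi tz_1)\,C(z)^2dz=o(t). \]
Since $f$ is an indicator, $\delta(t)$ is also the $L^1$ distance between $f$ and its translate, so $\delta$ is subadditive. Thus $\delta(t)\le n\delta(t/n)\to0$ for every $t$. This forces $C=0$, a contradiction. Hence $\rho^*(r)=1$.

To pass to $\alpha^*$ we follow \cite{Bradley93}. Choose centred $F,G$ as in \eqref{FG}, with $A,B$ bounded, $\dist(A,B)\ge r$ and correlation $\varrho$ close to $1$. By \eqref{pdl}, $n$ translates of the pair $(F,G)$ become independent as they are moved apart. By the central limit theorem, the pair of normalized sums can therefore be made arbitrarily close in law to a Gaussian pair with correlation $\varrho$. The two sums still depend on sets at distance at least $r$. The events that they are positive give $\alpha^*(r)\ge\arcsin(\varrho)/(2\pi)$, and we let $\varrho\to1$.

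\paragraph{Proof of (i).} Let $\kappa=\|f\|_\infty<1$ and $s=\sqrt\kappa$. Take $F,G$ as in \eqref{FG}, centred and of variance one, with $A,B$ bounded and $\dist(A,B)\ge r$. Lemma~\ref{lem:degree} gives $|c_k|\le\kappa^k$. Lemma~\ref{lem:tight} below gives $|c_k|\le(1-s)^{-2k}\tau(r)$, where $\tau(r)$ depends only on $C$ and $r$ and tends to $0$. By Lemma~\ref{lem:chaos} and dominated convergence,
\[ \rho^*(r)\le\sum_{k\ge1}\min\big(\kappa^k,(1-s)^{-2k}\tau(r)\big)\xrightarrow[r\to\infty]{}0 . \]

The idea behind Lemma~\ref{lem:tight} is that $\X$ is an independent thinning of $\X'\sim DPP(K/s)$, which exists since $\|K/s\|=s<1$. We work in the real space $L^2(\R^d)$. Let $k_x$ be the translate by $x$ of the inverse Fourier transform of $\sqrt f$. Then $x\mapsto k_x$ is continuous, $\ip{k_x}{k_y}=C(x-y)$ and $S_u=\int u(x)\,k_x\otimes k_x\,dx$. Put
\[ K_u(x,y)=\ip{k_x}{(I+S_u)^{-1}k_y}. \]
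For any kernel $q$ and any $k$-tuples $\x,\y$ of points, write $q(\x,\y)=\det[q(x_i,y_j)]$. The random kernel of the next lemma is a version of the conditional kernels studied in \cite{GY,BQS}, and the martingale argument is of the kind used in \cite{BQS}.

\begin{lemma}\label{lem:Q}
There is a random operator $Q$, a function of $\X'$, with $0\le Q\le(1-s)^{-1}I$, such that $q(x,y)=\ip{k_x}{Qk_y}$ satisfies
\begin{equation}\label{Qid}
 \E\big[\Phi_{su}(\X')\,q(\x,\y)\big]=\det(I+S_u)\,K_u(\x,\y)
\end{equation}
for all $k\ge0$, all $k$-tuples $\x,\y$ and all $u$ with $su\in\cU(\R^d)$. The law of $q(a+\cdot,a+\cdot)$ does not depend on $a\in\R^d$.
\end{lemma}

\begin{proof}
Let $W$ be a cube containing the support of $u$. Put $R=(I-s^{-1}S_{\1_W})^{-1}$, so that $0\le R\le(1-s)^{-1}I$, and put $\varphi_z=s^{-1/2}R^{1/2}k_z$. The process $\X'\cap W$ has Janossy densities $(\det R)^{-1}\det[\ip{\varphi_{z_i}}{\varphi_{z_j}}]$, see \cite{Macchi,ST1}. Let $P$ be the orthogonal projection onto the span of the $\varphi_z$, $z\in\X'\cap W$, and let
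\[ Q_W=R^{1/2}(I-P)R^{1/2}. \]
Fix vectors $g_1,\dots,g_k$ and $h_1,\dots,h_k$. For $\mathbf z=(z_1,\dots,z_n)$, let $\mathcal D(\mathbf z)$ be the determinant of the matrix of inner products between the two lists
\[ (R^{1/2}g_1,\dots,R^{1/2}g_k,\varphi_{z_1},\dots,\varphi_{z_n})\quad\text{and}\quad(R^{1/2}h_1,\dots,R^{1/2}h_k,\varphi_{z_1},\dots,\varphi_{z_n}). \]
By the Schur complement formula, $\mathcal D(\mathbf z)=\det[\ip{\varphi_{z_i}}{\varphi_{z_j}}]\det[\ip{g_i}{Q_Wh_j}]$, where $Q_W$ is evaluated at the configuration $\mathbf z$. With $M=\int_W(1+su(z))\,\varphi_z\otimes\varphi_z\,dz$, Fredholm's formula for minors reads
\[ \sum_{n\ge0}\frac1{n!}\int_{W^n}\prod_{l}(1+su(z_l))\,\mathcal D(\mathbf z)\,d\mathbf z=\det(I+M)\det\big[\ip{R^{1/2}g_i}{(I+M)^{-1}R^{1/2}h_j}\big]. \]
Indeed, both sides are the coefficient of $t_1\cdots t_k$ in $\det\big(I+M+\sum_it_i\ip{R^{1/2}g_i}{\cdot}R^{1/2}h_i\big)$. Since $I+M=R^{1/2}(I+S_u)R^{1/2}$, we obtain
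\begin{equation}\label{QW}
 \E\big[\Phi_{su}(\X')\det[\ip{g_i}{Q_Wh_j}]\big]=\det(I+S_u)\det\big[\ip{g_i}{(I+S_u)^{-1}h_j}\big].
\end{equation}
The right-hand side does not depend on $W$. Taking $k=1$ and using the density of the span of the $\Phi_{su}$, we see that $\ip g{Q_Wh}$ is a bounded martingale along the cubes $W=[-n,n]^d$. It converges almost surely for all $g,h$ in a countable dense set. Hence $Q_W$ converges weakly, almost surely, to an operator $Q$ with the stated bounds. Bounded convergence in \eqref{QW} gives \eqref{Qid}.

By density again, \eqref{Qid} with $k=1$ determines $q(x,y)$ as a function of $\X'$. Its right-hand side is unchanged when $u$, $x$ and $y$ are translated together. So $q(a+x,a+y)$ evaluated at $\X'$ equals $q(x,y)$ evaluated at $\X'-a$, almost surely. As $q$ is continuous and $\X'$ is stationary, the last claim follows.
\end{proof}

\begin{lemma}\label{lem:tight}
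With the convention $0/0=0$, put
\[ \tau(r)=\E\int_{|y|\ge r}\frac{q(0,y)^2}{q(0,0)}\,dy . \]
Then $\tau(r)\to0$ as $r\to\infty$. If $F,G$ are as in \eqref{FG} and $\dist(A,B)\ge r$, then for all $k\ge1$,
\[ |c_k|\le(1-s)^{-2k}\,\tau(r)\,(\E F^2\,\E G^2)^{1/2}. \]
\end{lemma}

\begin{proof}
We have $\int q(0,y)^2dy=\ip{Qk_0}{KQk_0}\le(1-s)^{-1}q(0,0)$. The first claim follows by dominated convergence.

For a $k$-tuple $\x$, define
\[ h^F(\x)=\sum_a\lambda_a\,\Phi_{su_a}(\X')\prod_{i=1}^ku_a(x_i),\qquad m^F(\x)=\E\big[h^F(\x)^2q(\x,\x)\big]\ge0 . \]
With the notation of the proof of Lemma~\ref{lem:degree}, $c_k=(-1)^k\beta(\bK,\bK)$. By \eqref{gamma}, $\gamma_uK$ has kernel $u(x)K_u(x,y)$, so $\Lambda^k(\gamma_uK)$ has kernel $\prod_iu(x_i)\,K_u(\x,\y)/k!$. Therefore \eqref{Qid} gives
\begin{equation}\label{ck}
 c_k=\frac{(-1)^k}{k!^2}\int_{A^k}\int_{B^k}\E\big[h^F(\x)q(\x,\y)\big]\ \E\big[h^G(\y)q(\y,\x)\big]\,d\y\,d\x .
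\end{equation}

We first bound $m^F$. For $u,v\in\cU(A)$ put $\omega=u+v+suv$, so that $\Phi_{s\omega}=\Phi_{su}\Phi_{sv}$. The Fredholm series gives
\[ \E\Phi_u\Phi_v=\det\big(I+S_\omega+(1-s)S_{uv}\big)=\det(I+S_\omega)\sum_{k\ge0}\frac{(1-s)^k}{k!}\int\prod_{i=1}^k(uv)(x_i)\,K_\omega(\x,\x)\,d\x . \]
We apply \eqref{Qid} to $\omega$ and use bilinearity. This yields
\[ \E F^2=\sum_{k\ge0}\frac{(1-s)^k}{k!}\int_{A^k}m^F(\x)\,d\x . \]
All terms are non-negative, so for each $k$,
\begin{equation}\label{mF}
 \frac1{k!}\int_{A^k}m^F(\x)\,d\x\le(1-s)^{-k}\,\E F^2 .
\end{equation}

Next let $p(\x,\y)=\E[q(\x,\y)^2/q(\x,\x)]$, and fix $\x\in A^k$. If $q(\x,\x)=0$, the vectors $Q^{1/2}k_{x_1},\dots,Q^{1/2}k_{x_k}$ are linearly dependent and $q(\x,\y)=0$ for all $\y$. Otherwise, let $e_1,\dots,e_k$ be their Gram--Schmidt orthonormalization. Then $q(\x,\y)^2/q(\x,\x)=\det[\ip{e_i}{Q^{1/2}k_{y_j}}]^2$. By Andr\'eief's identity and Hadamard's inequality,
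\[ \frac1{k!}\int_{B^k}\frac{q(\x,\y)^2}{q(\x,\x)}\,d\y=\det\big[\ip{e_i}{Q^{1/2}S_{\1_B}Q^{1/2}e_j}\big]\le(1-s)^{-(k-1)}\int_B\frac{q(x_1,y)^2}{q(x_1,x_1)}\,dy . \]
Here we kept the first diagonal entry and bounded each of the others by $\|Q\|$. Every $y\in B$ satisfies $|y-x_1|\ge r$, so the stationarity of $q$ gives
\begin{equation}\label{p}
 \frac1{k!}\int_{B^k}p(\x,\y)\,d\y\le(1-s)^{-k}\tau(r).
\end{equation}

Finally, $|\E[h^F(\x)q(\x,\y)]|^2\le m^F(\x)\,p(\x,\y)$. By \eqref{mF} and \eqref{p},
\[ \frac1{k!^2}\int_{A^k}\int_{B^k}\big|\E[h^F(\x)q(\x,\y)]\big|^2d\y\,d\x\le(1-s)^{-2k}\tau(r)\,\E F^2 . \]
The same holds for $G$, with $A$ and $B$ exchanged. The Cauchy--Schwarz inequality in \eqref{ck} concludes the proof.
\end{proof}

\section{Appendix}

\subsection{A general inequality for block matrices}

The next lemma is the reason why the exponent in Theorem~\ref{thm:main} does not depend on the number of sets or on the decay of the kernel. Off-diagonal blocks enter it only through sums of their squares, which are controlled by $K^2\le K$.

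\begin{lemma}\label{lem:block}
Let $K=(K_{ij})$ and $N=(N_{ij})$ be Hermitian matrices, each divided into $n\times n$ blocks with square diagonal blocks, such that $0\le K\le I$ and $0\le N\le I$. Put $D_j=K_{jj}(I-K_{jj})$ and $D_j'=N_{jj}(I-N_{jj})$. Then, for all vectors $v_1,\dots,v_n$ of the appropriate dimensions,
\[ \Big|\sum_{i\ne j}\ip{v_i}{(K_{ij}\otimes N_{ij})v_j}\Big|\le\sum_j\ip{v_j}{(D_j\otimes D_j')^{1/2}v_j}. \]
\end{lemma}

\begin{proof}
Since $K^2\le K$, we have $\sum_{j\ne i}K_{ij}K_{ji}=(K^2)_{ii}-K_{ii}^2\le D_i$, and likewise for $N$. Let $\mathcal T$ be the Hermitian matrix with zero diagonal blocks and off-diagonal blocks $K_{ij}\otimes N_{ij}$. For $\varepsilon>0$, define the commuting positive definite matrices
\[ a=\bigoplus_j(D_j+\varepsilon I)^{1/2}\otimes I,\qquad b=\bigoplus_jI\otimes(D_j'+\varepsilon I)^{1/2}. \]
For $v=(v_j)$ and $w=(w_j)$, the Cauchy--Schwarz inequality over the pairs $(i,j)$ gives
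\[ |\ip v{\mathcal Tw}|=\Big|\sum_{i\ne j}\ip{(K_{ji}\otimes I)v_i}{(I\otimes N_{ij})w_j}\Big|\le\|av\|\,\|bw\|. \]
So $\|a^{-1}\mathcal Tb^{-1}\|\le1$. With $c=a^{1/2}b^{-1/2}$, we have
\[ (ab)^{-1/2}\,\mathcal T\,(ab)^{-1/2}=c\,(a^{-1}\mathcal Tb^{-1})\,c^{-1}. \]
The left-hand side is Hermitian, and the right-hand side has spectral radius at most $1$. Hence $|\ip v{\mathcal Tv}|\le\ip v{abv}$, and we let $\varepsilon\to0$.
\end{proof}

\subsection{An auxiliary result}

The following reduction is a form of the transference principle of \cite{Lyons14}.

\begin{lemma}\label{lem:discrete}
If Theorem~\ref{thm:main} holds on finite sets with the counting measure, then it holds in general.
\end{lemma}

\begin{proof}
Suppose first that $B_1,\dots,B_m$ are disjoint bounded sets, each contained in some $A_j$, and that each $F_j$ is a bounded function of the counts $\X(B_l)$ with $B_l\subset A_j$. Choose an orthonormal basis of each $L^2(B_l)$ and keep its first $N$ vectors, or all of them if there are fewer. Let $P_{l,N}$ be the projection onto their span, and let $\cX_N$ be the finite set of all the vectors kept.

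The matrix $(\ip e{Ke'})_{e,e'\in\cX_N}$ lies between $0$ and $I$, so it defines a DPP on $\cX_N$. The numbers of its points coming from $B_1,\dots,B_m$ have the generating function
\[ \det\Big(I+\sum_l(z_l-1)K^{1/2}P_{l,N}K^{1/2}\Big). \]
As $N\to\infty$, $K^{1/2}P_{l,N}K^{1/2}$ converges to $S_{\1_{B_l}}$ in trace norm. By \eqref{laplace}, these numbers converge in law to $(\X(B_1),\dots,\X(B_m))$. They are integer valued, so the inequality passes to the limit.

A general bounded $F_j\ge0$ is an $L^2$ limit of its conditional expectations given finitely many counts in disjoint bounded subsets of $A_j$. These are non-negative and uniformly bounded, so the inequality holds for bounded $F_j$. Monotone convergence removes the boundedness assumption.
\end{proof}

\end{document}
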